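\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Hf}{\mathbb{H}^4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A short route from the $24$-cell to the cuboctahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By deforming the ideal hyperbolic $24$-cell with two walls removed, Kerckhoff and Storm found infinitely many geometrically finite subgroups of $\Isom(\Hf)$ which are infinitesimally rigid although their boundary subgroups are flexible. We give a short, self-contained proof of their theorem. Rigidity follows from one linear identity attached to an oriented edge of a cube. The geometric statements are read from a rectangular box with two balls removed.
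\end{abstract}

\maketitle

\section{Introduction}

A geometrically finite hyperbolic $3$-manifold is as flexible as its conformal boundary, by the theory of Ahlfors and Bers, and Thurston's Dehn filling theorem supplies deformations even when the volume is finite. Both mechanisms break down in dimension $4$. Lattices in $G=\Isom(\Hf)$ are locally rigid, even when they have cusps \cite{GR}, and a group of infinite covolume may be rigid while its boundary is not.

Kerckhoff and Storm \cite{KS} produced an infinite sequence of groups of this last kind. They start from the group $\Gamma_{24}$ of reflections in the regular ideal $24$-cell and discard two opposite walls. The other $22$ walls can be moved without disturbing any right angle. As they move, twelve pairs of tangent walls begin to cross at a common angle $\theta$, and the reflections generate a discrete group whenever $\theta=2\pi/n$. The purpose of this paper is to give a simpler proof of their main result.

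\begin{thm}[Kerckhoff--Storm]\label{main}
There exist a discrete, geometrically finite reflection group $\Gamma_{22}<G$ and representations $\rho_\theta:\Gamma_{22}\to G$, depending smoothly on $\theta\in[0,\pi]$, such that $\rho_0$ is the inclusion and the groups $\Lambda_n=\rho_{2\pi/n}(\Gamma_{22})$ satisfy the following.
\begin{enumerate}
\item\label{m1} For $n\ge3$, the group $\Lambda_n$ is discrete and geometrically finite, and $\rho_{2\pi/n}$ has nontrivial kernel.
\item\label{m2} For $n\ge3$, the inclusion is an infinitesimally rigid point of $\Hom(\Lambda_n,G)$.
\item\label{m3} For $n\ge7$, the covolume of $\Lambda_n$ is infinite, and no boundary component of its convex core is totally geodesic.
\item\label{m4} For $n\ge7$, each boundary subgroup of $\Lambda_n$ is convex cocompact and admits nontrivial deformations through discrete, faithful, convex cocompact representations.
\item\label{m5} For $n\ge3$, the group $\Lambda_n$ is a quotient of $\Gamma_{24}$.
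\end{enumerate}
\end{thm}

Parts (\ref{m3}) and (\ref{m4}) are stated in \cite[Thm.~1.1]{KS} for even $n\ge8$; parity plays no role here. A few more lines give the companion result \cite[Thm.~1.2]{KS} about the other end of the family.

\begin{thm}[Kerckhoff--Storm]\label{main2}
With the same notation:
\begin{enumerate}
\item\label{n1} $\Lambda_3$, $\Lambda_4$ and $\Lambda_5$ are non-uniform lattices.
\item\label{n2} $\Lambda_3$ and $\Lambda_4$ are arithmetic, and $\Lambda_5$ is not.
\item\label{n3} $\rho_\pi(\Gamma_{22})$ preserves a hyperplane, on which a subgroup of index two acts faithfully as the reflection group of the ideal right-angled cuboctahedron.
\end{enumerate}
\end{thm}

The original proof has two long parts. One is a wall-by-wall study of the moving polytope, together with an enumeration of subdiagrams of a Coxeter diagram. The other is the computation of a Zariski tangent space. It uses a rigidity lemma for cusp groups, a slice for the conjugation action, and an elimination of the unknowns four walls at a time. Martelli and Riolo \cite{MR} later gave another account of the polytopes, based on Vinberg's theory of acute-angled polytopes. Riolo and Seppi \cite{RS} extended the tangent space computation to the collapsed group and to anti-de Sitter and half-pipe geometry, again by way of cusp rigidity and an explicit calculation.

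We shorten both parts. For the second, we index the walls by the vertices and faces of a cube and attach to each oriented edge the identity \eqref{key}. Its symmetric part replaces the cusp lemma. Its antisymmetric part, summed around a face, replaces the elimination. No slice is needed. For the first, we divide by a finite symmetry group and put a cusp at infinity. The fundamental domain is then the region over a box, outside two unit hemispheres, and the deformation changes the base of the box while keeping the length of its diagonal. We never need the combinatorics of the $22$-walled polytope.

No result of \cite{KS} is assumed, but much is borrowed from it. This includes the family itself, the extension by three reflective symmetries, the retraction of $\Gamma_{24}$, and the arithmeticity test. So are the ideas of sliding one wall of a boundary group, of ruling out an invariant hyperplane, and of proving rigidity by first fixing the six walls which do not move. The view from a cusp is classical, and is used in \cite{KS} to draw all $22$ walls. What we add is the identity \eqref{key} and the reduction of the geometry to the box. Numbered references to \cite{KS} follow its arXiv version.

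The parts of the theorems are proved as they arise. Section \ref{prelim} collects standard facts about reflection groups. Section \ref{deform} defines $\rho_\theta$ and proves part (\ref{m5}) of Theorem \ref{main}, and Section \ref{cusp} describes the box and completes part (\ref{m1}). Parts (\ref{m3}) and (\ref{m4}) are in Section \ref{ends}. Part (\ref{m2}) is in Section \ref{inf}, which can be read directly after Section \ref{deform}. Sections \ref{lattices} and \ref{cuboct} prove Theorem \ref{main2}.

\section{Preliminaries}\label{prelim}

\subsection{Reflection groups}
To avoid square roots we give $\R^5$, with basis $e_0,\dots,e_4$, the Lorentzian form
\[ (x,y)=-x_0y_0+\tfrac12(x_1y_1+x_2y_2+x_3y_3+x_4y_4). \]
Then $\Hf=\{(x,x)=-1,\ x_0>0\}$. In the projective chart $x_0=1$ it is the ball of radius $\sqrt2$, with boundary $S^3_\infty$. A unit vector $v$ determines a wall $v^\perp$ and a reflection $r_v(x)=x-2(x,v)v$. We use Poincar\'e's theorem in the following form \cite{Vin85,VS}.

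\begin{thm}\label{poincare}
Let $S$ be a finite set of unit vectors, all having negative product with some point of $\Hf$. Suppose that for distinct $v,w\in S$, either $(v,w)\le-1$ or $(v,w)=-\cos(\pi/k_{vw})$ with $k_{vw}\ge2$ an integer. Then the group $\Gamma=\langle r_v: v\in S\rangle$ is discrete, it has defining relations $r_v^2=(r_vr_w)^{k_{vw}}=1$, and
\[ P=\{x\in\Hf:(x,v)\le0\text{ for all }v\in S\} \]
is a fundamental domain.
\end{thm}

Since $P$ has finitely many sides, $\Gamma$ is geometrically finite \cite{Bow}. Passing to a subgroup of finite index does not change the limit set, and it preserves geometric finiteness and convex cocompactness.

\subsection{Boundary subgroups}
Let $\Omega\subset S^3_\infty$ be the domain of discontinuity of a discrete group. The \emph{boundary subgroups} are the stabilizers of the components of $\Omega$. The following standard lemma shows that, for a reflection group, they are conjugate to the groups generated by the walls around the ends, which is the definition used in \cite{KS}.

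Take $\Gamma$ and $P$ as in Theorem \ref{poincare}. Let $\bar P$ be the closure of $P$ in the closed ball, and put $P_\infty=\bar P\cap S^3_\infty$. For $x\in P_\infty$ let $\Gamma_x=\langle r_v:v\in S,\ (x,v)=0\rangle$.

\begin{lem}\label{omega}
\begin{enumerate}
\item A point $x\in P_\infty$ lies in $\Omega$ if and only if $\Gamma_x$ is finite. If this holds for every $x\in P_\infty$, then $\Gamma$ is convex cocompact.
\item Every orbit in $\Omega$ meets $P_\infty$. If $E$ is a component of $P_\infty\cap\Omega$, then the stabilizer of the component of $\Omega$ containing $E$ is generated by the reflections in the walls of $P$ that meet $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Points of $\Omega$ have finite stabilizers. Conversely, near $x$ the set $\bar P$ agrees with the fundamental domain of $\Gamma_x$. So if $\Gamma_x$ is finite, the finitely many tiles in $\Gamma_x\bar P$ cover a neighborhood of $x$, and $x$ is not a limit point. If $P_\infty\subset\Omega$, then the intersection of $P$ with the convex hull of the limit set has no ideal points, and is compact.

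(2) By proper discontinuity, a small half-space around a point of $\Omega$ meets only finitely many mirrors of $\Gamma$, so it is covered by finitely many tiles $\gamma\bar P$. Hence $\Omega\subset\Gamma P_\infty$.

Next, if $x\in P_\infty\cap\gamma P_\infty$ then $\gamma\in\Gamma_x$. Indeed, for $\gamma\ne1$ some wall $v^\perp$ of $P$ separates $P$ from $\gamma P$. This wall contains $x$, and we apply induction to the shorter word $r_v\gamma$.

Let $H$ be generated by the reflections in the walls meeting $E$. The set $HE$ is connected, since each generator fixes a point of $E$. It is open, since it contains the neighborhood $\Gamma_xE$ of each $x\in E$. By the last two paragraphs, the sets $\gamma HE$ partition $\Omega$ as $E$ and the coset $\gamma H$ vary. So they are its components, and $H$ is the stabilizer of $HE$.
\end{proof}

\subsection{Cocycles}\label{cocycles}
Let $\g$ be the Lie algebra of $G$, that is, the endomorphisms of $\R^5$ which are skew for our form. For $\Gamma<G$, the Zariski tangent vectors to $\Hom(\Gamma,G)$ at the inclusion are the cocycles $u:\Gamma\to\g$. Those induced by conjugation are the coboundaries $u(\gamma)=X-\gamma X\gamma^{-1}$, and infinitesimal rigidity means that there are no others \cite{We}. On a finite subgroup every cocycle is a coboundary, by averaging.

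Given a cocycle $u$ and a reflection $r_v\in\Gamma$, put $\dot v=\frac12u(r_v)v$. For $X\in\g$,
\begin{equation}\label{cob}
u(r_v)=X-r_vXr_v\quad\Longleftrightarrow\quad \dot v=Xv.
\end{equation}
The forward implication holds because $Xv\perp v$. For the converse, write $u(r_v)=Y-r_vYr_v$, using that $r_v$ has finite order. Then $X-Y$ is skew and kills $v$, so it commutes with $r_v$.

If $r_v$ and $r_w$ generate a finite group, a single $X$ serves for both in \eqref{cob}. Therefore
\begin{equation}\label{lin}
(\dot v,w)+(v,\dot w)=0
\end{equation}
for every such pair, including $v=w$.

\section{Deforming the $24$-cell}\label{deform}

Consider the cube with vertices $\eps\in\{\pm1\}^3$. The sign $\chi_\eps=\eps_1\eps_2\eps_3$ changes along each edge. We name each face by its center $f\in\{\pm e_1,\pm e_2,\pm e_3\}$, so that $\eps$ lies on $f$ when the Euclidean product $\eps\cdot f$ is $1$. For $\theta\in[0,\pi]$ set
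\[ a=\cos(\theta/2),\qquad b=\sqrt{2-a^2}, \]
and define $22$ unit vectors in $\R\times\R^3\times\R$ by
\begin{equation}\label{vectors}
p_\eps=(a,\ a\eps,\ b\chi_\eps),\qquad m_\eps=(b,\ b\eps,\ -a\chi_\eps),\qquad \ell_f=(1,\ 2f,\ 0).
\end{equation}
These give the positive, negative and letter walls of \cite{KS}, whose parameter is $t=a/b$. If $\eps$ and $\delta$ differ in $d$ coordinates, then
\begin{equation}\label{products}
\begin{gathered}
(\ell_f,p_\eps)=a(\eps\cdot f-1),\qquad(\ell_f,m_\eps)=b(\eps\cdot f-1),\\
(p_\eps,m_\delta)=\begin{cases}0&\text{if }d\le1,\\-2ab&\text{if }d\ge2,\end{cases}
\qquad\quad (p_\eps,p_\delta)=-\cos\theta\ \text{ if }d=2.
\end{gathered}
\end{equation}
Thus the following $80$ orthogonality relations hold for every $\theta$:
\begin{equation}\label{orth}
\ell_f\perp p_\eps,\,m_\eps\ \text{ if $\eps$ lies on $f$};\qquad p_\eps\perp m_\delta\ \text{ if $\eps,\delta$ are equal or adjacent}.
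\end{equation}

At $\theta=0$ we have $a=b=1$. Adding the two vectors $e_0\pm2e_4$ then gives the $24$ vectors $(1,\pm1,\pm1,\pm1,\pm1)$ and $e_0\pm2e_i$. In the chart $x_0=1$ they cut out the polytope $|x_i|\le1$, $\sum_{i=1}^4|x_i|\le2$. This is the regular $24$-cell, and its vertices $\pm e_i\pm e_j$ lie on $S^3_\infty$. The product of any two of the $24$ vectors is $0$, $-1$, $-2$ or $-3$. By Theorem \ref{poincare}, the group $\Gamma_{24}$ and its subgroup $\Gamma_{22}$ generated by the reflections in \eqref{vectors} are discrete, geometrically finite, right-angled Coxeter groups. The commutation relations of $\Gamma_{22}$ are exactly those given by \eqref{orth}. Hence \eqref{vectors} defines representations $\rho_\theta:\Gamma_{22}\to G$, analytic in $\theta$, with $\rho_0$ the inclusion.

\begin{prop}\label{quotient}
For $n\ge3$ the representation $\rho_{2\pi/n}$ is not faithful, and its image $\Lambda_n$ is a quotient of $\Gamma_{24}$.
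\end{prop}

\begin{proof}
When $d=2$, the product of the reflections in $p_\eps$ and $p_\delta$ is parabolic for $\theta=0$, and is a rotation of finite order for $\theta=2\pi/n$. For the second claim, sending the two extra generators of $\Gamma_{24}$ to the identity respects all of its relations. This gives a surjection $\Gamma_{24}\to\Gamma_{22}$, which we compose with $\rho_{2\pi/n}$.
\end{proof}

\section{Viewed from a cusp}\label{cusp}

From here through Section \ref{lattices}, let $\theta=2\pi/n$ with $n\ge3$. Then $a=\cos(\pi/n)$ and $0<a<1<b$.

Let $W$ be the group of order $24$ which permutes $x_1,x_2,x_3$ and changes an even number of their signs. It is generated by the reflections in
\[ L=e_2-e_1,\qquad M=e_3-e_2,\qquad N=-e_2-e_3. \]
It permutes the vectors \eqref{vectors}, with five orbits represented by $\ell=(1,2,0,0,0)$ and
\begin{align*}
p&=(a,a,a,a,b), & m&=(b,b,b,b,-a),\\
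p'&=(a,a,a,-a,-b), & m'&=(b,b,b,-b,a).
\end{align*}
So $\Lambda_n$ has finite index in the group $\U\Lambda_n=\Lambda_nW$, which is generated by the reflections in these eight vectors. The nonzero products between them are
\begin{equation}\label{gram}
\begin{gathered}
(p,p')=(m,m')=(\ell,L)=-1,\qquad(L,M)=(L,N)=-\tfrac12,\\
(p',M)=(p,N)=-a,\qquad(m',M)=(m,N)=-b.
\end{gathered}
\end{equation}

Let $Q$ be the polytope they define. The vectors $p,m,\ell$ are orthonormal and orthogonal to the light-like vector $\nu=(2,2,2,0,0)$. Thus
\[ (\xi_1,\xi_2,\xi_3,h)=\frac1{(x,\nu)}\bigl((x,p),\,(x,m),\,(x,\ell),\,-1\bigr) \]
are upper half-space coordinates with $\nu$ at infinity. Since
\[ p+p'=a\nu,\qquad m+m'=b\nu,\qquad \ell+L=\tfrac12\nu, \]
six of the inequalities defining $Q$ say that $\xi$ lies in the box
\[ R=[0,a]\times[0,b]\times[0,\tfrac12]. \]
A unit vector $v$ with $(v,\nu)=-1$ satisfies $2h\,(x,v)=1-|\xi-c|^2-h^2$, where $c=-\bigl((v,p),(v,m),(v,\ell)\bigr)$. This applies to $M$ and $N$, with centers $o=(0,0,0)$ and $o'=(a,b,0)$. Hence
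\begin{equation}\label{box}
Q=\bigl\{(\xi,h):\ \xi\in R,\ \ |\xi-o|^2+h^2\ge1,\ \ |\xi-o'|^2+h^2\ge1\bigr\}.
\end{equation}
In particular $Q$ has interior points, and by \eqref{gram} Theorem \ref{poincare} applies. This completes part (\ref{m1}) of Theorem \ref{main}:

\begin{prop}
The groups $\U\Lambda_n$ and $\Lambda_n$ are discrete and geometrically finite, and $Q$ is a fundamental domain for $\U\Lambda_n$.
\end{prop}

We will need one estimate. The half of the base of $R$ nearer to $o$ than to $o'$ is cut off by the line $a\xi_1+b\xi_2=1$. Its vertices are
\[ (0,0),\qquad(a,0),\qquad\bigl(a,(1-a^2)/b\bigr),\qquad(0,1/b), \]
at distances $0$, $a$, $1/b$, $1/b$ from $o$. Since $ab\le1$, convexity and symmetry give
\begin{equation}\label{cover}
\min\bigl(|\xi-o|^2,\,|\xi-o'|^2\bigr)\le b^{-2}+\xi_3^2\qquad\text{for all }\xi\in R.
\end{equation}

\section{The two ends}\label{ends}

In this section $n\ge7$, which means that $a^2>3/4$. By \eqref{box}, $Q_\infty$ consists of the point $\infty$ and the part of $R$ outside the open unit balls about $o$ and $o'$. These balls cover the base of $R$, by \eqref{cover}. They also cover the vertical rectangle over the diagonal $oo'$, each point of which is within $\sqrt3/2$ of $o$ or $o'$. The uncovered part of $R$ therefore splits into two disjoint compact sets, exchanged by the half-turn about the vertical axis of $R$. Call them $E$ and $E'$, with $E$ on the side of the corner $(a,0,\frac12)$. See Figure \ref{top}. The set $E$ misses the walls of $\ell$, $p$ and $m'$.

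\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4]
\begin{scope}
\clip (0,0) rectangle (0.966,1.033);
\fill[gray!55] (0,0) rectangle (0.966,1.033);
\fill[white] (0,0) circle (0.866);
\fill[white] (0.966,1.033) circle (0.866);
\draw (0,0) circle (0.866);
\draw (0.966,1.033) circle (0.866);
\end{scope}
\draw[thick] (0,0) rectangle (0.966,1.033);
\draw[dashed] (0,0)--(0.966,1.033);
\node[left] at (0,0.52) {$p$};
\node[right] at (0.966,0.52) {$p'$};
\node[below] at (0.48,0) {$m$};
\node[above] at (0.48,1.033) {$m'$};
\node at (0.52,0.79) {$M$};
\node at (0.45,0.24) {$N$};
\node[right] at (0.966,0.07) {$E$};
\node[left] at (0,0.96) {$E'$};
\end{tikzpicture}
\caption{The top of the box, which lies in the wall of $L$, for $n=12$.}
\label{top}
\end{figure}

To see that $E$ is connected, move any of its points straight up to the top of the box, and then perpendicularly away from the diagonal until it reaches an edge. Both moves increase the distances to $o$ and $o'$. The two edges in question meet $E$ in the segments
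\[ \bigl[\tfrac{\sqrt3}2,a\bigr]\times\{0\}\times\{\tfrac12\}\qquad\text{and}\qquad\{a\}\times\bigl[0,b-\tfrac{\sqrt3}2\bigr]\times\{\tfrac12\}. \]
These share the corner $(a,0,\frac12)$, which lies on the walls of $p'$, $m$ and $L$. Their other endpoints lie on the walls of $M$ and $N$. So $E$ is connected and meets exactly five walls. By \eqref{gram} they form a chain
\begin{equation}\label{chain}
p'\ \overset{a}{\text{------}}\ M\ \overset{1/2}{\text{------}}\ L\ \overset{1/2}{\text{------}}\ N\ \overset{b}{\text{------}}\ m,
\end{equation}
where a label is minus the product and unjoined vectors are orthogonal. Let $B$ be the group generated by these five reflections. The five vectors are a basis of $\R^5$: the vectors $L,M,N$ span $\langle e_1,e_2,e_3\rangle$, and modulo this subspace $p'$ and $m$ are the independent vectors $(a,-b)$ and $(b,-a)$.

\begin{lem}\label{finite}
Suppose five unit vectors have the products \eqref{chain}, with $b$ replaced by any number greater than $1$. For each $x\in S^3_\infty$, the reflections in those orthogonal to $x$ generate a finite group.
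\end{lem}

\begin{proof}
The form is positive semidefinite on $x^\perp$. So $x^\perp$ cannot contain both $N$ and $m$. Nor can it contain all of $p',M,L$, whose Gram determinant is $\frac34-a^2<0$. Each connected piece of the subchain lying in $x^\perp$ is thus contained in $\{p',M\}$, $\{M,L,N\}$ or $\{m\}$. These generate groups of order $2n$, $24$ and $2$, and different pieces commute.
\end{proof}

The groups $\U\Lambda_n$ and $\Lambda_n$ have the same domain of discontinuity $\Omega$. By Lemmas \ref{omega} and \ref{finite}, it contains $E$ and $E'$ but not $\infty$. By Lemma \ref{omega}(2), the component $\Omega_E$ containing $E$ has stabilizer $B$ in $\U\Lambda_n$. Moreover $\U\Lambda_n$ and the half-turn, which normalizes it, together act transitively on the components. So every boundary subgroup of $\Lambda_n$ is conjugate in $G$ to a subgroup of finite index in $B$. We can now prove parts (\ref{m3}) and (\ref{m4}) of Theorem \ref{main}.

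\begin{prop}
For $n\ge7$ the group $\Lambda_n$ has infinite covolume, and no boundary component of its convex core is totally geodesic.
\end{prop}

\begin{proof}
The covolume is infinite because $\Omega\neq\emptyset$. The convex hull of the limit set is $4$-dimensional, since the limit points $W\nu$ span $e_4^\perp$ and $r_p$ does not preserve this subspace. A totally geodesic boundary component would lift to a hyperplane bounding the hull, and the round ball on its far side would be a component of $\Omega$. Then $\Omega_E$ would also be a round ball, say $\{(x,w)>0\}$ with $w$ a unit vector. Each generator of $B$ would fix $w$. This makes $w$ orthogonal to the basis \eqref{chain}, which is impossible.
\end{proof}

\begin{prop}
For $n\ge7$, every subgroup of finite index in $B$ is convex cocompact and has nontrivial discrete, faithful, convex cocompact deformations.
\end{prop}

\begin{proof}
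Let $N^*$ be the vector orthogonal to $p',M,L,m$ with $(N^*,N)=1$. For small $\tau$, replace $m$ by the unit vector $m_\tau$ in the direction of $m+\tau N^*$. The only product which changes is $-(N,m_\tau)=b-\tau+O(\tau^2)$, and it remains greater than $1$. By Theorem \ref{poincare} the five reflections generate a discrete group whose presentation does not depend on $\tau$. We obtain a path of discrete faithful representations of $B$ through the inclusion. They are convex cocompact by Lemmas \ref{omega}(1) and \ref{finite}.

The translation length of $r_Nr_{m_\tau}$ is $2\cosh^{-1}|(N,m_\tau)|$, which is strictly monotone in $\tau$. A subgroup of finite index contains a power of $r_Nr_m$, so the restrictions to it are pairwise nonconjugate.
\end{proof}

\section{Infinitesimal deformations}\label{inf}

We return to the $22$ vectors \eqref{vectors}. Suppose each of them, $v$, is assigned a vector $\dot v$ so that \eqref{lin} holds for $v=w$ and for the pairs \eqref{orth}. We will solve this linear system, using only that $a^2+b^2=2$ and $ab\ne0$. Define a function on the vertices of the cube by
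\[ \alpha_\eps=(\dot p_\eps,m_\eps)=-(p_\eps,\dot m_\eps). \]

Let $\eps\delta$ be an edge of the cube, lying on the faces $f$ and $g$. Put $\nu=\ell_f+\ell_g=(2,\eps+\delta,0)$ and $\dot\nu=\dot\ell_f+\dot\ell_g$. (The vector $\nu$ of Section \ref{cusp} is one of these twelve.) As $\chi_\delta=-\chi_\eps$,
\[ p_\eps+p_\delta=a\nu,\qquad m_\eps+m_\delta=b\nu,\qquad bp_\eps+am_\delta=ab\,\nu+2\chi_\eps e_4. \]
Both $\ell_f$ and $\ell_g$ are paired with $p_\eps$ and $m_\delta$ in \eqref{orth}, so $(\dot p_\eps,\nu)=-(p_\eps,\dot\nu)$ and $(\dot m_\delta,\nu)=-(m_\delta,\dot\nu)$. The equation for the pair $p_\eps,m_\delta$ now reads
\[ 0=(\dot p_\eps,\,b\nu-m_\eps)+(a\nu-p_\delta,\,\dot m_\delta)=\alpha_\delta-\alpha_\eps-(bp_\eps+am_\delta,\,\dot\nu). \]
That is,
\begin{equation}\label{key}
\alpha_\delta-\alpha_\eps=ab\,(\nu,\dot\nu)+2\chi_\eps\,(e_4,\dot\nu).
\end{equation}
Exchanging $\eps$ and $\delta$ changes the sign of every term except $ab\,(\nu,\dot\nu)$. Hence
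\begin{equation}\label{split}
(\nu,\dot\nu)=0\qquad\text{and}\qquad\alpha_\delta-\alpha_\eps=2\chi_\eps\,(e_4,\dot\ell_f+\dot\ell_g).
\end{equation}

\begin{prop}\label{solve}
There are $X\in\g$ and $\alpha\in\R$ such that, for all $f$ and $\eps$,
\[ \dot\ell_f=X\ell_f,\qquad\dot p_\eps=Xp_\eps+\alpha m_\eps,\qquad\dot m_\eps=Xm_\eps-\alpha p_\eps. \]
\end{prop}

\begin{proof}
The six vectors $\ell_f$ span $e_4^\perp$, and all linear relations among them follow from the equality of the three sums $\ell_{e_i}+\ell_{-e_i}=2e_0$. We show that the three sums $\sigma_i=\dot\ell_{e_i}+\dot\ell_{-e_i}$ are also equal.

The first equation of \eqref{split} says that
\begin{equation}\label{letters}
(\dot\ell_f,\ell_g)+(\ell_f,\dot\ell_g)=0
\end{equation}
for adjacent faces. Summing over $f=\pm e_i$ and $g=\pm e_j$ gives $(\sigma_i+\sigma_j,e_0)=0$ for each of the three pairs $i\ne j$. So $(\sigma_i,e_0)=0$, which is \eqref{letters} for opposite faces. Thus \eqref{letters} holds for all $f$ and $g$. In particular $(\sigma_i,\ell_g)=-2(e_0,\dot\ell_g)$ does not depend on $i$.

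Now sum the second equation of \eqref{split} around the face $e_k$. The neighboring faces are $e_i,e_j,-e_i,-e_j$ in this order, and $\chi$ alternates, so the result is $(e_4,\sigma_i-\sigma_j)=0$. Since $e_4$ and the $\ell_g$ span $\R^5$, we get $\sigma_1=\sigma_2=\sigma_3$.

Therefore $\ell_f\mapsto\dot\ell_f$ defines a linear map $X:e_4^\perp\to\R^5$, which is skew by \eqref{letters}. Extend it to an element of $\g$ by choosing $Xe_4\in e_4^\perp$ with $(Xe_4,x)=-(e_4,Xx)$ for all $x\in e_4^\perp$. After subtracting $Xv$ from each $\dot v$, we may assume that every $\dot\ell_f$ vanishes. By \eqref{split}, $\alpha_\eps$ is then a constant $\alpha$. Moreover $\dot p_\eps$ and $\dot m_\eps$ are orthogonal to the three independent vectors $\ell_f$ with $\eps$ on $f$. So they lie in the plane with orthonormal basis $p_\eps,m_\eps$, and this gives $\dot p_\eps=\alpha m_\eps$ and $\dot m_\eps=-\alpha p_\eps$.
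\end{proof}

The solution with $X=0$ and $\alpha=1$ is the derivative of \eqref{vectors} as $(a,b)$ moves along the circle $a^2+b^2=2$. So, to first order, the family accounts for all deformations of $\Gamma_{22}$, as in \cite[\S12]{KS}. One more relation gives part (\ref{m2}) of Theorem \ref{main}.

\begin{cor}
For $n\ge3$ the inclusion $\Lambda_n\to G$ is infinitesimally rigid.
\end{cor}

\begin{proof}
Given a cocycle $u$ on $\Lambda_n$, define the vectors $\dot v$ as in Section \ref{cocycles} and apply Proposition \ref{solve}. If $\eps$ and $\delta$ differ in two coordinates, the reflections in $p_\eps$ and $p_\delta$ generate a finite dihedral group. By \eqref{lin} and \eqref{products},
\[ 0=(\dot p_\eps,p_\delta)+(p_\eps,\dot p_\delta)=\alpha\,(m_\eps,p_\delta)+\alpha\,(p_\eps,m_\delta)=-4ab\,\alpha. \]
Thus $\alpha=0$. By \eqref{cob}, $u$ agrees with the coboundary of $X$ on the generators, and hence on all of $\Lambda_n$.
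\end{proof}

\section{The three lattices}\label{lattices}

Let $n\in\{3,4,5\}$. Then $a^2\le(3+\sqrt5)/8<2/3$, so $b^2>4/3$. By \eqref{box} and \eqref{cover}, every point of $Q$ satisfies $h^2\ge\frac34-b^{-2}>0$. Since $Q$ lies over a bounded box, its volume is finite. It is clearly not compact. This proves part (\ref{n1}) of Theorem \ref{main2}.

For part (\ref{n2}) we argue as in \cite[\S13]{KS}. Vinberg's criterion \cite{Vin67,VS} states that the reflection group of a noncompact Coxeter polytope of finite volume is arithmetic if and only if all cyclic products $2^k(v_1,v_2)(v_2,v_3)\cdots(v_k,v_1)$ of its unit normals are integers. By \eqref{gram}, a nonzero cyclic product acquires a factor $-2a$ each time it enters or leaves $\{p,p'\}$, and a factor $-2b$ each time it enters or leaves $\{m,m'\}$. Its other factors are integers. It is therefore an integer times powers of $4a^2$ and $4b^2=8-4a^2$. Also $4a^2=4(p,N)(N,p)$ is itself a cyclic product. So $\U\Lambda_n$, and with it $\Lambda_n$, is arithmetic exactly when $4a^2$ is an integer. For $n=3,4,5$ this number is $1$, $2$ and $(3+\sqrt5)/2$.

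\section{Collapsing to the cuboctahedron}\label{cuboct}

Finally let $\theta=\pi$, so that $a=0$ and $b=\sqrt2$. All eight vectors $p_\eps$ are multiples of $e_4$, and they give the single reflection in $V=e_4^\perp\cap\Hf$. The remaining vectors $\ell_f$ and $m_\eps=\sqrt2\,(1,\eps,0)$ are orthogonal to $e_4$. Their reflections fix $e_4$, so they generate a group $\Gamma_{co}$ acting faithfully on $V$, and
\[ \rho_\pi(\Gamma_{22})=\Gamma_{co}\times\mathbb Z/2. \]
In the chart $x_0=1$, these fourteen vectors cut out of $V$ the polyhedron $|x_i|\le1$, $|x_1|+|x_2|+|x_3|\le2$. This is the cuboctahedron, and its vertices $\pm e_i\pm e_j$ are ideal. Each edge lies between a square $\ell_f^\perp$ and a triangle $m_\eps^\perp$ with $\eps$ on $f$, so all dihedral angles are right by \eqref{orth}. This proves part (\ref{n3}) of Theorem \ref{main2}.

\end{document}
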